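\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Gaps between Primes in Beatty Sequences, Uniformly in the Slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every irrational $\alpha>1$ and every large $N$, the sequence $[\alpha m+\beta]$ contains $t$ primes of $[N,2N)$ within a distance $O(\alpha\exp(3.863t))$. The bound $O_t(\alpha)$ persists for $\alpha$ as large as $N^{9/35-\eps}$, under a Diophantine condition that is necessary up to a power of $\log\alpha$.
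\end{abstract}
\maketitle

2020 Mathematics Subject Classification: 11N05, 11L20, 11N36

\section{Introduction}

Write $p_n$ for the $n$-th prime and fix $t\ge2$. Zhang \cite{Zh}, for $t=2$, and Maynard \cite{May}, in general, proved that $\liminf(p_{n+t-1}-p_n)$ is finite. Maynard's bound is $O(t^3\exp(4t))$, and Stadlmann \cite{St} has lowered it to $O(\exp(3.8075t))$.

Baker and Zhao \cite{BZ} found such clusters of primes inside a Beatty sequence
\[ \BB=\{[\alpha m+\beta]:m\in\mathbb Z\},\qquad \alpha>1,\quad \gamma=\alpha^{-1}. \]
They showed that if $\|\gamma r\|\gg r^{-3}$ for all $r\in\mathbb N$, and $N$ exceeds an unspecified function of $t,\alpha,\beta$, then $\BB\cap[N,2N)$ contains a set of $t$ primes of diameter
\begin{equation}\label{BZbound}
\ll\alpha(\log\alpha+t)\exp(8t).
\end{equation}
For arbitrary irrational $\alpha$ they obtained $7.743$ in place of $8$, but only along a sparse sequence of $N$.

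Our main purpose is to let $\alpha$ grow like a power of $N$. We also remove the condition on the type of $\alpha$ and the factor $\log\alpha+t$, and we replace $8$ by $3.863$ (Theorems \ref{T2}--\ref{T4}). These results rest on a general sieve statement (Theorem \ref{T1}) and on three estimates of Bombieri--Vinogradov type (Theorems \ref{T5}--\ref{T7}).

Bounded gaps in a fixed Beatty sequence or polynomial Bohr set were also obtained by Chua, Park and Smith \cite{CPS} and by Shao and Ter\"av\"ainen \cite{ST}. Uniformity in $\alpha$ was studied for a single prime by Steuding and Technau \cite{SteT}. They use a theorem of Vaughan \cite{Va}, which requires $N>\alpha^4$. Clusters in progressions to large moduli with small squarefree kernel are treated in \cite{BZ2}.

We now fix notation. Put $\LL=\log N$, $e(x)=\exp(2\pi ix)$ and $e_p(x)=e(x/p)$. A bar over a residue denotes its inverse, $\|x\|$ is the distance from $x$ to $\mathbb Z$, $\omega(q)$ counts the primes dividing $q$, and $m\sim M$ means $M\le m<2M$. The letter $J$ denotes a subinterval of $[N,2N)$, and $\eps$ is an arbitrarily small positive number, not always the same. Implied constants may depend on $t$, on the size of the admissible set and on fixed exponents, but never on $\alpha$, $\beta$, frequencies, intervals or residue classes. Let $\QQ(\theta,\delta)$ be the set of squarefree $q\le N^\theta$ with no prime factor exceeding $N^\delta$. For real $\xi$ and $Y\ge1$ put
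\[ P(\xi,Y)=\min_{u\in\mathbb N}\ \max(u,\,Y\|u\xi\|). \]
A set of integers is \emph{admissible} if it omits a residue class modulo every prime.

Fix $0<\theta\le0.52$ and $\delta>0$. Let $\{h_1,\dots,h_k\}\subset[0,N/2]$ be admissible, let $u\le N$, and let $(b+h_i,u)=1$ for all $i$. Let $\Phi:\mathbb Z\to[0,1]$ be supported on the $n\equiv b\pmod u$ in $[N,3N/2)$, and let $X\ge N^{0.55}$. We impose two conditions, for all integers $a$ and all $m\le k$:
\begin{align}
\sum_{\substack{q\in\QQ(\theta,\delta)\\(q,u)=1}}(3k)^{\omega(q)}\Big|\sum_{n\equiv a\bmod q}\Phi(n)-\frac Xq\Big|&\ll\frac X{\LL^{k+1}},\tag{I}\\
\sum_{\substack{q\in\QQ(\theta,\delta)\\(q,au)=1}}(3k)^{\omega(q)}\Big|\sum_{n\equiv a\bmod q}\Phi(n-h_m)\Lambda(n)-\frac{Xu}{\varphi(uq)}\Big|&\ll\frac X{\LL^{k+1}}.\tag{II}
\end{align}

\begin{theorem}\label{T1}
Let $c>2/\theta$. There is $k=k(t,\theta,\delta,c)\ge 2$, with $k\log k\le C(\theta,\delta,c)\exp(ct)$, having the following property. If \textup{(I)} and \textup{(II)} hold and $N$ is large, then for some $n$ with $\Phi(n)>0$ at least $t$ of the numbers $n+h_i$ are prime.
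\end{theorem}

In the applications $\alpha>1$ and $\beta$ are real numbers. The only Diophantine condition is
\begin{equation}\label{dio}
\|r\alpha\|\ge G\alpha/N\qquad(1\le r\le G),
\end{equation}
which weakens as $G$ decreases.

\begin{theorem}\label{T2}
There are absolute constants $C_0,C_2$ and a constant $C_1(t)$ with the following property. If \eqref{dio} holds with $G=C_1(t)\alpha^{C_0}$, then $\BB\cap[N,2N)$ contains a set of $t$ primes of diameter at most
\[ C_2\,\alpha\exp(3.863t). \]
In particular this holds for every irrational $\alpha>1$ and all $N\ge G\alpha/\min_{r\le G}\|r\alpha\|$.
\end{theorem}

\begin{theorem}\label{T3}
Let $0<\lambda<1/4$, $\kappa>0$ and $c>2/\theta(\lambda)$, where
\[ \theta(\lambda)=\min\big((1-3\lambda)/2,\ 1-4\lambda\big). \]
Suppose that $N\ge N_0(t,\lambda,\kappa,c)$, that $\alpha\le N^\lambda$, and that \eqref{dio} holds with $G=\alpha N^\kappa$. Then $\BB\cap[N,2N)$ contains a set of $t$ primes of diameter at most $C(\lambda,\kappa,c)\,\alpha\exp(ct)$.
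\end{theorem}

\begin{theorem}\label{T4}
Let $0<\lambda<9/35$. Suppose that $N\ge N_0(t,\lambda)$, that $\alpha\le N^\lambda$, and that \eqref{dio} holds with $G=(2+\log\alpha)^{C_3}$ for a suitable $C_3=C_3(t,\lambda)$. Then $\BB\cap[N,2N)$ contains a set of $t$ primes of diameter at most
\[ C(\lambda)\,\alpha\exp(c(\lambda)t). \]
One may take $c(\lambda)=3.863$ when $\lambda$ is below an absolute constant.
\end{theorem}

Theorem \ref{T3} improves the exponent in \eqref{BZbound} for all $\lambda<1/6$. Theorem \ref{T4} applies, for example, to $\alpha=\sqrt d$ for every nonsquare $d\le N^{18/35-\eps}$, since $\|r\sqrt d\|\ge(3r\sqrt d)^{-1}$. It uses two recent preprints, namely the zero-free half-plane of \cite{OAI} and the density theorem of \cite{CGL}, both stated in Lemma \ref{zeros}. Theorems \ref{T2} and \ref{T3} use neither.

The factor $\alpha$ is optimal, because $t$ terms of $\BB$ span more than $(t-1)\alpha-1$. The hypothesis of Theorem \ref{T4} is optimal apart from the value of $C_3$. To see this, take primes $2<r<r'<2r$ and put $u=r'\prod_{p<r}p$. Choose $x\equiv0\pmod{u/r'}$ with $x\equiv-r\pmod{r'}$, and let $\alpha=u/r$, $\beta=(x+r+1)/r$. If $n\in\BB$, then $rn$ is congruent modulo $u$ to one of $x+2,\dots,x+r+1$, so $(n,u)>1$. Yet for large $N$ the condition \eqref{dio} holds with $G=r-1\gg\log\alpha$. The factor $1/N$ in \eqref{dio} is also needed: if $\alpha=2+1/N$ and $\beta=0$, then all of $\BB\cap[N,2N)$ is even.

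We do not reach the exponent $3.8075$ known for unrestricted primes, nor the range $\alpha\le N^{1-\eps}$ that one would conjecture.

To state the distribution estimates, for squarefree $d$ coprime to $a$ put
\[ \psi_d(n)=\prod_{p\mid d}\Big(\one_{n\equiv a\bmod p}-\frac{\one_{p\nmid n}}{p-1}\Big). \]
This is the part of the indicator of $a\bmod d$ carried by the primitive characters.

\begin{theorem}\label{T5}
Let $\theta<29/56$. There are $\delta,\eta>0$ and an absolute $C$ such that, for every real $\xi$ and $1\le D\le N^\theta$,
\[ \sum_{\substack{d\in\QQ(\theta,\delta),\ d\sim D\\(d,a)=1}}\Big|\sum_{n\in J}\Lambda(n)e(\xi n)\psi_d(n)\Big|\ll ND^{-\eta}\LL^C. \]
\end{theorem}

\begin{theorem}\label{T6}
Let $0<\lambda<1/4$, $0<\theta<\theta(\lambda)$ and $\kappa>0$. There are $\delta,\eta>0$ such that
\begin{equation}\label{havg}
\sum_{\substack{q\in\QQ(\theta,\delta)\\(q,a)=1}}\Big|\sum_{1\le h\le H}c_h\sum_{\substack{n\in J\\n\equiv a\bmod q}}\Lambda(n)e(h\gamma n)\Big|\ll N^{1-\eta}
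\end{equation}
whenever $|c_h|\le1$, $1\le H\le N^\lambda$ and $P(\gamma,HN)\ge H^2N^\kappa$.
\end{theorem}

\begin{theorem}\label{T7}
Let $0<\lambda<9/35$ and $\theta=\delta=\eta=(9/35-\lambda)/10$. Then \eqref{havg} holds whenever $|c_h|\le1$, $1\le H\le N^\lambda$ and $P(\gamma,HN)\ge N^{3/7-\eta}$.
\end{theorem}

For $\Lambda(n)e(\xi n)$, Todorova and Tolev \cite{TT} obtained the level $1/3$ for general moduli. Matom\"aki \cite{Mat} obtained $1/2$ for well-factorable weights and a fixed residue; see also \cite{ST}. Our proof of Theorem \ref{T5} adapts the dispersion arguments of Zhang \cite{Zh} and Polymath \cite{Pa}, with the separate treatment of a smooth variable used by Baker and Irving \cite{BI}. Working with $\psi_d$ is what makes it uniform in $\xi$. Theorem \ref{T6} combines a factorization of the modulus, as in \cite{Mat}, with the average over $h$ of \cite{Va}. Theorem \ref{T7} inserts that average into the zero-density argument sketched in \cite[\S2]{MPR}.

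\section{Deduction of Theorem \ref{T1} from Two Sieve Asymptotics}

We use Maynard's sieve in the form given in \cite{Pb}. Since the differences $h_i-h_j$ may have many small prime factors, we treat the small primes by Brun's pure sieve. For a function $F_0$ on $\mathbb R^k$ write
\[ I_k=\int F_0^2,\qquad J_k^{(m)}=\int\Big(\int F_0\,dx_m\Big)^2\prod_{i\ne m}dx_i. \]

\begin{lemma}\label{choice}
Let $0<\eps_0<1/2$ and $k\ge k_0(\eps_0,\delta)$. There is a smooth real $F_0$, supported in $\{x\in(0,\delta)^k:\sum x_i<1\}$, with $\sum_mJ_k^{(m)}>(1-2\eps_0)I_k\log k$.
\end{lemma}

\begin{proof}
Let $g(x)=1/x$ on $[x',x'']$ and $g=0$ elsewhere, where $x'=(1-\eps_0)/(k\log k)$ and $x''=1/\log k$. Consider a sum of $k-1$ independent variables with density $g^2/\int g^2$. As $k\to\infty$, its mean is $1-\eps_0+o(1)$ and its variance is $O(x'')$. So it is below $1-x''$ with probability $1-o(1)$. For the function $\one_{\sum x_i<1}\prod g(x_i)$, the ratio $\sum_mJ_k^{(m)}/I_k$ is therefore at least
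\[ (1-o(1))\,k\Big(\int g\Big)^2\Big/\int g^2=(1-\eps_0-o(1))\log k. \]
Now approximate this function in $L^2$ by a smooth one.
\end{proof}

Fix $\eps_0$ so small that $(\theta/2-\eps_0)(1-2\eps_0)=1/c'$ with $0<c'<c$. Take $k=\max(k_0,\lceil e^{c't}\rceil)$. Put
\begin{gather*}
R=N^{\theta/2-\eps_0},\qquad z=\LL^2,\qquad \Pi=\prod_{p\le z,\ p\nmid u}p,\\
W=u\Pi\prod_{i<j}|h_i-h_j|,\qquad\Omega=\frac{\varphi(W)}W\log R.
\end{gather*}
Only $O(\LL)$ primes above $z$ divide $W$. Hence
\begin{equation}\label{Wfacts}
\sum_{p\mid W}\frac{\log p}p\ll\log\LL,\qquad\frac W{\varphi(W)}=(1+o(1))\frac{u\Pi}{\varphi(u\Pi)}.
\end{equation}

\begin{lemma}\label{main}
Let $F$ be real, smooth and compactly supported on $[0,\infty)^j$, and put
\[ \lambda_{\mathbf d}=\mu(d_1)\cdots\mu(d_j)F\Big(\frac{\log d_1}{\log R},\dots,\frac{\log d_j}{\log R}\Big). \]
Let $g(n)$ be $n$ or $\varphi(n)$. Then, summing over tuples for which $W$ and the $[d_i,e_i]$ are pairwise coprime,
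\[ \sum_{\mathbf d,\mathbf e}\frac{\lambda_{\mathbf d}\lambda_{\mathbf e}}{\prod_i g([d_i,e_i])}=\Omega^{-j}\Big(\int_{[0,\infty)^j}(\partial_1\cdots\partial_jF)^2+o(1)\Big). \]
\end{lemma}

\begin{proof}
We repeat the proof of \cite[Lemma 4.1]{Pb}, because our $W$ is larger. Write $F(x)=\int f(y)\exp(-\sum_l(1+iy_l)x_l)\,dy$ with $f$ rapidly decreasing. Put $s_l=(1+iy_l)/\log R$, and define $s_l'$ likewise from $y'$. The sum equals
\[ \iint f(y)f(y')\prod_{p\nmid W}\Big(1-\sum_l\frac{p^{-s_l}+p^{-s_l'}-p^{-s_l-s_l'}}{g(p)}\Big)dy\,dy'. \]
The product is $O(\LL^{3j})$, so we may restrict to $|y|,|y'|\le\LL^{1/2}$. Let $\zeta_W$ be $\zeta$ with the Euler factors at $p\mid W$ removed. Every $p\le z$ divides $W$, so the product equals
\[ (1+o(1))\prod_l\frac{\zeta_W(1+s_l+s_l')}{\zeta_W(1+s_l)\zeta_W(1+s_l')}. \]
By \eqref{Wfacts} we have $\zeta_W(1+s)=(1+o(1))\varphi(W)/(Ws)$ here. It remains to note that
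\[ \iint f(y)f(y')\prod_l\frac{(1+iy_l)(1+iy_l')}{2+iy_l+iy_l'}\,dy\,dy'=\int_{[0,\infty)^j}(\partial_1\cdots\partial_jF)^2.\qedhere \]
\end{proof}

Take $F_0$ from Lemma \ref{choice}. Let $F(x)$ be the integral of $F_0$ over $\prod[x_i,\infty)$, and define $\lambda_{\mathbf d}$ as above. With $j_0=\lceil\log\LL\rceil$, put
\[ w_n=\Phi(n)\Bigg(\sum_{\substack{f\mid(\Pi,\prod(n+h_i))\\\omega(f)\le2j_0}}\mu(f)\Bigg)\Bigg(\sum_{\substack{d_i\mid n+h_i\\(d_i,W)=1\ \forall i}}\lambda_{\mathbf d}\Bigg)^2. \]
By the Bonferroni inequalities, $w_n\ge0$. Let $\nu(p)$ be the number of classes occupied by the $h_i$ modulo $p$, and let $\mathfrak S=\prod_{p\mid\Pi}(1-\nu(p)/p)$. Then $\mathfrak S\gg(\log z)^{-k}$ and $\mathfrak S\Omega^{-k}\gg\LL^{-k}$.

\begin{proposition}\label{P1}
We have $S_1:=\sum_nw_n=X\mathfrak S\Omega^{-k}(I_k+o(1))$.
\end{proposition}

\begin{proposition}\label{P2}
For $m\le k$ we have
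\[ S_2(m):=\sum_{n+h_m\ \mathrm{prime}}w_n\log(n+h_m)=X\mathfrak S\Omega^{-k}(J_k^{(m)}+o(1))\log R. \]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T1}]
Our choice of $k$ gives $(\theta/2-\eps_0)\sum_mJ_k^{(m)}>tI_k$. Hence $\sum_mS_2(m)>(t-1)S_1\log2N$ for large $N$. So some $n$ with $w_n>0$ has more than $t-1$ primes among the $n+h_i$. Since $c'<c$, we have $k\log k\le C(\theta,\delta,c)e^{ct}$.
\end{proof}

\section{Proof of Propositions \ref{P1} and \ref{P2}}

Summing over $f\mid\Pi$ with $\omega(f)\le2j_0$, we have
\begin{equation}\label{brun}
\begin{split}
\sum_f\mu(f)\prod_{p\mid f}\frac{\nu(p)}p&=(1+o(1))\mathfrak S,\\
\sum_f\mu(f)\prod_{p\mid f}\frac{\nu(p)-1}{p-1}&=(1+o(1))\frac{\mathfrak S\Pi}{\varphi(\Pi)}.
\end{split}
\end{equation}
Indeed the terms with $\omega(f)>2j_0$ total at most $4^{-j_0}\prod_{p\le z}(1+2k/p)\ll\LL^{-1}$.

\begin{proof}[Proof of Proposition \ref{P1}]
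Expand $w_n$. Terms in which the $[d_i,e_i]$ are not pairwise coprime are empty, because each $h_i-h_j$ divides $W$. Every other term restricts $n$ to $\prod_{p\mid f}\nu(p)$ classes modulo $q=f\prod[d_i,e_i]$. As $f=N^{o(1)}$, we have $q\in\QQ(\theta,\delta)$ and $(q,u)=1$. Replacing the sum of $\Phi$ over each class by $X/q$ gives the stated main term, by \eqref{brun} and Lemma \ref{main}.

The $\lambda_{\mathbf d}$ are bounded, and a given class modulo $q$ arises at most $3^{\omega(q)}$ times. Choose an integer $a$ at random so that, independently for each $p\le N^\delta$, the class of $a$ is uniform among the classes $-h_i\bmod p$. Each class that arises then equals $a\bmod q$ with probability at least $k^{-\omega(q)}$. Averaging (I) over $a$ bounds the total error by $O(X\LL^{-k-1})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
When $n+h_m$ is prime, only terms with $d_m=e_m=1$ and $(f,n+h_m)=1$ occur. Having imposed these conditions, we replace the weight on primes by $\Lambda(n+h_m)$, at a cost $O(N^{1/2+\eps})$. Each term now restricts $n+h_m$ to $\prod_{p\mid f}(\nu(p)-1)$ reduced classes modulo $q$.

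We average (II) as before, taking $a\bmod p$ uniform among the nonzero classes $h_m-h_i$, or equal to $1$ if there are none. By \eqref{brun}, and Lemma \ref{main} applied to $F|_{x_m=0}$,
\[ S_2(m)=\frac{Xu\Pi}{\varphi(u\Pi)}\mathfrak S\Omega^{1-k}(J_k^{(m)}+o(1))+O(X\LL^{-k-1}). \]
Now apply \eqref{Wfacts}.
\end{proof}

\section{Further Lemmas}

No admissible set occurs in this section or the next, and there $k$ is a variable of summation.

\begin{lemma}\label{height}
Write $P=P(\xi,Y)$.
\begin{enumerate}
\item[(i)] $P$ is nondecreasing in $Y$, and $P\le Y^{1/2}$. For integers $j\ne0$, $d\ge1$ and $v$ we have $P(j\xi+v/d,Y)\ge P/(|j|d)$.
\item[(ii)] For $X\ge1$ we have $\sum_{n\le X}\min(Y/n,\|n\xi\|^{-1})\ll(Y/P+X)\log(2XY)$.
\item[(iii)] If $Y=N$, then $\sum_{n\in J}\Lambda(n)e(\xi n)\ll NP^{-2/5}\LL^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Dirichlet's theorem and the inequality $\|udj\xi\|\le d\|u(j\xi+v/d)\|$. Dirichlet's theorem also gives a reduced fraction $r/u$ with $u\le Y/P$ and $|u\xi-r|<P/Y$. The definition of $P$ then forces $u\ge P$. Insert this fraction in the classical bounds $(Y/u+X+u)\log(2Xu)$ and $(Nu^{-1/2}+N^{4/5}+N^{1/2}u^{1/2})\LL^4$ for the two sums \cite[Chapter 25]{Da}.
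\end{proof}

\begin{lemma}\label{squares}
Let $1\le R,V,Y_1\le N^2$ and $P=P(\xi,Y_1R^2)$. The number of $r\sim R$ with $P(\xi r^2,Y_1)\le V$ is
\[ \ll N^\eps RV(1/P+V/Y_1)^{1/2}. \]
\end{lemma}

\begin{proof}
Suppose there are $Z$ such $r$. Assign to each some $v\le V$ with $\|vr^2\xi\|\le V/Y_1$. Form the integers $n=v(r^2-r'^2)$, where either $r'=0$, or $r'<r$ is assigned the same $v$. By Cauchy's inequality there are at least $Z^2/(2V)$ triples $(v,r,r')$. Each $n$ arises $O(N^\eps)$ times and satisfies $n\le4VR^2$ and $\|n\xi\|\le2V/Y_1$. Thus $\min(Y_1R^2/n,\|n\xi\|^{-1})\ge Y_1/(4V)$. Lemma \ref{height}(ii) gives $Z^2/V\ll N^\eps VR^2(1/P+V/Y_1)$.
\end{proof}

The next lemma is a form of the $q$-van der Corput estimate; compare \cite[\S4]{Pa}.

\begin{lemma}\label{kloos}
Let $s\le N^2$ be squarefree, with prime factors at most $y$. For $p\mid s$ let
\[ f_p(k)=e_p\big(c_p\overline{(k+l_p)}+c_p'\overline{(k+l_p')}\big), \]
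with $f_p=0$ at $-l_p$ and $-l_p'$. Let $s_1$ be the product of those $p$ for which the rational function in the exponent is not identically zero. If $I$ is an interval of length at most $K$, where $K\ge1$, then
\[ \sum_{k\in I}\prod_{p\mid s}f_p(k)\ll N^\eps\big(Ks_1^{-1/2}+K^{1/2}(sy)^{1/6}\big). \]
\end{lemma}

\begin{proof}
The product over $p\mid s/s_1$ is a signed sum of at most $3^{\omega(s)}$ indicators of residue classes. A linear substitution therefore reduces us to the case $s=s_1$.

Weil's bound $O(p^{1/2})$ applies to the complete sum of any rational phase of bounded degree having a simple pole. Completion gives the estimate $N^\eps(Ks^{-1/2}+s^{1/2})$, which suffices if $K\ge s^{2/3}$. The trivial estimate suffices if $K\le(sy)^{1/3}$.

Otherwise write $s=s_2s_3$ with $(sy)^{1/3}/y\le s_2\le(sy)^{1/3}$, and put $f=\prod_{p\mid s_3}f_p$. Shifting by multiples of $s_2$ and using Cauchy's inequality, we bound the square of our sum by
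\[ \ll Ks_2+s_2\sum_{1\le j\le K/s_2}\Big|\sum_{k,\,k+js_2\in I}f(k+js_2)\overline{f(k)}\Big|. \]
If $p\mid s_3$ and $p\nmid2j$, the differenced phase still has a pole, since a set of one or two poles is not invariant under the shift. So the inner sum is $\ll N^\eps(K/s_3+1)s_3^{1/2}(j,s_3)^{1/2}$. The square is thus $\ll N^\eps K(s_2+s_3^{1/2}+Ks_3^{-1/2})$. Each of the last three terms is at most $(sy)^{1/3}$.
\end{proof}

\begin{lemma}\label{HB}
On $[N,2N)$, the function $\Lambda$ is a linear combination, with bounded coefficients, of $O(\LL^8)$ convolutions of at most eight factors $f_i\ll\LL$. Here $f_i$ is supported on $n\sim N_i$, with $N_i\ge1$ and $\prod N_i\asymp N$. If $N_i>(2N)^{1/4}$, then $f_i$ is \emph{smooth}, meaning that it equals $1$ or $\log$ throughout its range.
\end{lemma}

\begin{proof}
Split the variables dyadically in Heath-Brown's identity \cite{HB} of order four.
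\end{proof}

The remaining two lemmas are needed only for Theorems \ref{T4} and \ref{T7}.

\begin{lemma}\label{zeros}
No Dirichlet $L$-function vanishes in $\Re s>7/8$. For $1/2\le\sigma\le7/8$ and $T\ge1$, the number of zeros of $\prod_{\chi\bmod q}L(s,\chi)$ with $\Re s\ge\sigma$, $|\Im s|\le T$ is $\ll(qT)^{\fa(\sigma)+\eps}$, where
\[ \fa(1-x)=\min\Big(\frac{3x}{1+x},\ \frac{7x}3,\ \frac{3x}{2-3x}\Big). \]
\end{lemma}

\begin{proof}
The first statement is the main theorem of \cite{OAI}. The three density bounds are due to Montgomery \cite{Mo}, Chen, Gupta and Li \cite{CGL}, and Huxley \cite{Hu}, respectively. All three are stated in \cite[\S1]{CGL}.
\end{proof}

Below, $\rho$ runs over the nontrivial zeros of $L(s,\chi)$ with $|\Im\rho|\le N^2$. Since $\fa\le1$, dyadic summation gives
\begin{equation}\label{dens}
\sum_{\chi\bmod q}\ \sum_{\Re\rho\ge\sigma}\min\Big(1,\frac T{|\Im\rho|}\Big)\ll N^\eps(qT)^{\fa(\sigma)}\qquad(1\le q,T\le N).
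\end{equation}
In our upper bounds, a zero with $\Re\rho<1/2$ is majorized by the zero $1-\bar\rho$. For $q,|\tau|\le N$, Perron's formula for $(L'/L)(s-i\tau,\chi)$ gives the explicit formula
\begin{equation}\label{expl}
\begin{split}
F(\chi,\tau)&:=\sum_{n\in J}\Lambda(n)\chi(n)n^{i\tau}-\one_{\chi\ \mathrm{principal}}\int_Jx^{i\tau}dx\\
&=-\sum_\rho\int_Jx^{\rho-1+i\tau}dx+O(N^\eps).
\end{split}
\end{equation}

\begin{lemma}\label{pnt}
Let $\kappa>0$. If $(a,q)=1$ and $|J|/q\ge N^{4/7+\kappa}$, then
\[ \sum_{n\in J,\ n\equiv a\bmod q}\Lambda(n)=\frac{|J|}{\varphi(q)}\big(1+O(N^{-\kappa/4})\big). \]
\end{lemma}

\begin{proof}
Put $T=N/|J|$. Then $\int_Jx^{\rho-1}dx\ll|J|N^{\Re\rho-1}\min(1,T/|\Im\rho|)$. By \eqref{dens} and \eqref{expl}, the relative error is
\[ \ll N^\eps\max_{1/2\le\sigma\le7/8}\big((qT)^{7/3}/N\big)^{1-\sigma}\le N^{\eps-7\kappa/24}.\qedhere \]
\end{proof}

\section{Proof of Theorems \ref{T5}, \ref{T6} and \ref{T7}}

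\begin{proof}[Proof of Theorem \ref{T5}]
We may assume $\theta\ge1/2$. Put $\delta=(29/56-\theta)/2$.

\emph{Reductions.} The function $\psi_d$ is the average, over reduced classes $a'$ modulo $\prod_{p\le N^\delta}p$, of
\[ \prod_{p\mid d}(\one_{n\equiv a\bmod p}-\one_{n\equiv a'\bmod p}). \]
We fix $a'$, and for the rest of this proof $\psi_d$ denotes the latter product. Each $\psi_p$ has mean zero and is supported on at most two nonzero classes.

Apply Lemma \ref{HB}. Remove the condition $n\in J$ by Fourier inversion on $\mathbb R/\mathbb Z$, which changes $\xi$ and costs a factor $\LL$. Write $N_i=(\prod_lN_l)^{t_i}$ with $t_1\ge t_2\ge\cdots$.

Either some subsum of the $t_i$ lies in $[3/8,5/8]$, or $t_1\ge5/16$. For otherwise the partial sums jump over this interval at some $t_j>1/4$. We have $j\ge3$ because $t_1+t_2<5/8$. But then $t_1+t_2>1/2$, a contradiction.

It therefore suffices to estimate
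\[ \TT=\sum_dc_d\sum_{m\sim M}\sum_{k\sim K}a_mb_ke(\xi mk)\psi_d(mk), \]
where $|c_d|\le1$, $MK\asymp N$, and $a_m,b_k$ are bounded by fixed powers of $\LL$ and of the divisor function. There are three cases:
\begin{enumerate}
\item[(a)] $N^{3/8}\ll K\ll N^{1/2}$;
\item[(b)] $N^{5/16}\ll K\ll N^{3/8}$, and $b_k$ is smooth;
\item[(c)] $K\gg N^{5/8}$, and $b_k$ is smooth.
\end{enumerate}

In case (c), the function $k\mapsto\psi_d(mk)$ has Fourier coefficients $O(D^{\eps-1})$, supported on the reduced fractions with denominator $d$. As $d$ varies, these fractions are spaced at least $(2D)^{-2}$ apart. Summing geometric series gives $\TT\ll\LL^CD^{\eps-1}M(K+D^2)\ll ND^{-1/6}\LL^C$. From now on we are in case (a) or (b).

\emph{The range $D\le N^{1/20}$.} Cauchy's inequality gives
\[ |\TT|^2\le\|a\|_2^2\sum_{k,k'}|b_k|^2\sum_{d,d'}\Big|\sum_{m\sim M}\psi_d(mk)\psi_{d'}(mk')e(\xi(k-k')m)\Big|. \]
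Put $g=(d,d')$. The function $m\mapsto\psi_d(mk)\psi_{d'}(mk')$ has period $[d,d']$ and Fourier coefficients $O(gD^{\eps-2})$. A coefficient vanishes unless the reduced denominator of its frequency is divisible by $dd'/g^2$. The whole function vanishes unless $k'$ lies in one of at most $3^{\omega(g)}$ classes modulo $g$, determined by $k$.

Given $k$ and $k'$, at most one fraction with denominator at most $4D^2$ is closer than $(32D^4)^{-1}$ to $\xi(k'-k)$ modulo $1$. For each $g$, this fraction occurs for $O(D^\eps)$ pairs $d,d'$, by the divisibility just noted. All the other frequencies together contribute $O(D^{4+\eps})$ for each pair. Hence
\[ |\TT|^2\ll\|a\|_2^2\|b\|_2^2D^\eps\Big(KD^6+\sum_{g<2D}\frac Kg\cdot\frac{gM}{D^2}\Big)\ll N^2D^{\eps-1}\LL^C. \]

\emph{The range $D>N^{1/20}$.} We show that $\TT\ll N^{1-\delta/4+\eps}$. Factor each $d$ as $rq$, where
\[ \min(K,D)N^{-2\delta}<r\le\min(K,D)N^{-\delta}, \]
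and restrict to $r\sim R$, $q\sim Q$. Then $RQ\asymp D$ and
\begin{equation}\label{sizes}
N^\delta\ll Q\ll N^{1/4},\qquad H:=RQ^2/M\ll H_1:=N^{2\theta-1+2\delta}.
\end{equation}
Expand $\psi_r$ into $2^{\omega(r)}$ indicators of reduced classes, and for each $r$ keep the class $a_r$ giving the largest sum. Let $\varpi\ge0$ be a Schwartz function, at least $1$ on $[1,2]$, whose Fourier transform is supported in $[-1,1]$. By Cauchy's inequality in $r$ and $m$, it suffices to prove
\begin{equation}\label{disp}
\sum_r\sum_m\varpi\Big(\frac mM\Big)\Big|\sum_qc_{rq}\sum_{\substack{k\\mk\equiv a_r\bmod r}}b_ke(\xi mk)\psi_q(mk)\Big|^2\ll\frac{MK^2}RN^{\eps-\delta/2}.
\end{equation}

On expanding the square we get variables $q_1,q_2$ and $k,k+\ell r$, with $|\ell|\le K/R$. For $\ell=0$ we sum over $n=mk$ in $O(N^\eps)$ classes modulo $r[q_1,q_2]<N$. This contributes $O(N^{1+\eps})$, which is acceptable because $K/R\ge N^\delta$.

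Now fix $r$, $\ell\ne0$ and $g=(q_1,q_2)$. Put $s=q_1q_2/g^2$, so that $s\asymp S:=Q^2/g^2$. By Poisson summation, the sum over $m$ is
\[ \frac M{rgs}\sum_{x\in(rgs)^{-1}\mathbb Z}\widehat\varpi(M(\xi\ell r-x))\prod_{p\mid rgs}U_p(k). \]
Here $x\equiv\sum_px_p/p\pmod1$, and $U_p(k)$ is the sum over $m\bmod p$ of the local factor times $e_p(-x_pm)$. These local sums are as follows.
\begin{itemize}
\item If $p\mid r$, then $U_p(k)=e_p(-x_pa_r\bar k)$, or $0$ if $p\mid k$.
\item If $p\mid q_1/g$, then $U_p(k)=e_p(-x_pa\bar k)-e_p(-x_pa'\bar k)$, or $0$ if $p\mid k$. The same holds for $p\mid q_2/g$, with $k+\ell r$ in place of $k$. In both cases $U_p=0$ if $x_p=0$.
\item If $p\mid g$, then $|U_p|\le2$. If also $p\nmid\ell$, then $mk$ and $m(k+\ell r)$ must be $a$ and $a'$ in some order. So $U_p$ is then supported on at most two classes $k\bmod p$.
\end{itemize}

Thus $k$ lies in $O(N^\eps(g,\ell))$ classes modulo $g$. Fix one of them, $k_0$, and multiply out the differences at the primes $p\mid s$. Each such prime then carries one of four \emph{labels}, recording the choice of $q_1$ or $q_2$ and of $a$ or $a'$. The contribution of $r,\ell,g,k_0$ to \eqref{disp} is $MY/(RgS)$, where
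\[ Y=\sum_{k\equiv k_0\bmod g}b_k\overline{b_{k+\ell r}}\sum_{s,x}c(s,x)f_{s,x}(k). \]
In this sum $s$ is labelled, $c(s,x)\ll N^\eps$, and $f_{s,x}$ is a product over $p\mid rs$ of single exponentials from the list above. Also $|x-\xi\ell r|\le1/M$, and $rgx$ has reduced denominator exactly $s$. Since $\sum_{\ell\ne0}\sum_g(g,\ell)/g\ll N^\eps K/R$, the bound \eqref{disp} will follow from
\begin{equation}\label{Ygoal}
Y\ll KSN^{\eps-\delta/2}.
\end{equation}
Note that $g<K$ by \eqref{sizes}. We shall apply Lemma \ref{kloos} after substituting $k=k_0+gk'$.

In case (b), the spacing of the fractions $rgx$ shows that there are $O(N^\eps(1+SH))$ pairs $s,x$. For each pair we use partial summation and Lemma \ref{kloos}, with $s_1\ge s$. This gives
\[ \frac Y{KS}\ll N^\eps(1+H)\Big(\frac1Q+\Big(\frac{HMN^\delta}{K^3}\Big)^{1/6}\Big). \]
Here $H/Q\asymp D/M\ll N^{-1/10}$ and
\[ H_1^7MN^\delta K^{-3}\ll N^{14(\theta-29/56)+15\delta}=N^{-13\delta}. \]
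So \eqref{Ygoal} holds in case (b).

In case (a), factor $s=vw$. Take $H_1N^\delta\le v\le H_1N^{2\delta}$ if $s\ge H_1N^\delta$, and $v=s$ otherwise. Treat the two possibilities separately and restrict to $v\sim V$; note that $V\le N^{1/28}$. There are $O(N^\eps S/V)$ labelled values of $w$. For each of them, $rgwx$ has reduced denominator $v$. So $x$ determines $v$, and $x$ takes $O(U)$ values, where $U=1+VH/g$.

Fix a labelled $w$ and apply Cauchy's inequality in $k$. We must then sum $f_{vw,x}\overline{f_{v'w,x'}}$ over $k$. When $x=x'$ we use the trivial bound $O(K/g)$. Otherwise $0<|x-x'|\le2/M$, so the reduced denominator of $x-x'$ is at least $M/2$. Hence the primes $p\mid rw$ with $x_p\ne x_p'$ have product $\gg M/(gV^2)$. At these primes the labels agree, so the phase is not identically zero. The full modulus is $rw[v,v']\ll HMV$. Lemma \ref{kloos} bounds the sum by
\[ N^\eps K^{1/2}\big(V+(HMVN^\delta)^{1/6}\big)\ll N^\eps E,\qquad E=K^{1/2}(H_1^2MN^{3\delta})^{1/6}. \]
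It follows that
\[ \frac Y{KS}\ll N^\eps\Big(\frac{U^{1/2}}{gV}+\frac UV\Big(\frac EK\Big)^{1/2}\Big)
\ll N^\eps\Big(\frac1{gV}+\Big(\frac H{g^3V}\Big)^{1/2}+H_1\Big(\frac EK\Big)^{1/2}\Big). \]
The first two terms are $O(N^{-\delta/2})$ if $V\gg H_1N^\delta$. The same is true if $v=s$, since then $gV\gg Q$ and $H/(g^3V)\ll R/M$. The twelfth power of the last term is
\[ H_1^{14}MN^{3\delta}K^{-3}\ll N^{28(\theta-29/56)+31\delta}=N^{-25\delta}. \]
This proves \eqref{Ygoal}, and with it the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T6}]
Choose $0<\delta\le\kappa/2$ with $\max(2\theta+3\lambda,\theta+4\lambda)\le1-4\delta$. Put
\[ P=P(\gamma,HN),\quad Q=N^\theta,\quad K_1=HN^\delta,\quad K_2=N^{1-2\delta}/(QH^2). \]
Then $K_2\ge\max(QK_1,K_1^2,N^{3/8})$. In Lemma \ref{HB}, either some $N_i$ exceeds $K_2$, or some product of the $N_i$ lies in $[K_1,K_2]$. We may thus replace $\Lambda$ by a convolution of sequences $a_m,b_k\ll N^\eps$, with $m\sim M$, $k\sim K$ and $MK\asymp N$. Either $K>K_2$ and $b_k$ is smooth, or $K_1\le K\le K_2$.

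In the first case we sum over $k$ and apply Lemma \ref{height}(ii) with $n=hmq$. The contribution is
\[ \ll N^\eps\sum_{q,h,m}\min\big(K/q,\|\gamma hmq\|^{-1}\big)\ll N^\eps(HN/P+HMQ)\ll N^{1-\delta+\eps}. \]

In the second case factor $q=rs$. Take $r=q$ if $q\le K/K_1$, and $KN^{-\delta}/K_1<r\le K/K_1$ otherwise. Restrict to $r\sim R$, $s\sim S$. In both situations
\[ L:=\frac M{RS^2}\gg H^2N^{2\delta},\qquad Y_1:=\frac{HN}{R^2}\asymp\frac{LHKS^2}R\gg H^4N^{3\delta}. \]
Let $\TT_r$ be the contribution of a given $r$. Cauchy's inequality in $m$ gives
\begin{equation}\label{Tr}
\TT_r^2\ll N^\eps M\sum_{s_1,s_2}\sum_{h_1,h_2}\sum_k\sum_{|\ell|\le K/R}\min\Big(\frac M{r[s_1,s_2]},\frac1{\|\gamma jr[s_1,s_2]\|}\Big),
\end{equation}
where $j=h_1k-h_2(k+\ell r)$. Given $r$ and $j$, there are $O(N^\eps HK/R)$ solutions with $h_1\ne h_2$, because $h_2$ and $\ell$ determine the nonzero integer $(h_1-h_2)k$. We split \eqref{Tr} into three parts, and bound the sum over $r$ of the square root of each.

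The equation $j=0$ has $O(N^\eps HK)$ solutions in all. These terms contribute $\ll N^{1+\eps}(HR/K)^{1/2}\ll N^{1-\delta/2+\eps}$.

For $h_1\ne h_2$ and $j\ne0$, put $n=|j|r[s_1,s_2]\ll HN/L$. The minimum in \eqref{Tr} is $\ll\min(HN/n,\|\gamma n\|^{-1})$. By Cauchy's inequality in $r$ and Lemma \ref{height}(ii), these terms contribute
\[ \ll N^{1+\eps}(H^2/P+H^2/L)^{1/2}\ll N^{1-\delta+\eps}. \]

For $h_1=h_2$ and $\ell\ne0$, put $n=h_1|\ell|[s_1,s_2]\ll Y_1/L$. The minimum is now $\ll\min(Y_1/n,\|\gamma r^2n\|^{-1})$. With $P_r=P(\gamma r^2,Y_1)$, these terms contribute
\[ \ll\frac{N^{1+\eps}}R\sum_{r\sim R}\Big(\frac H{P_r}+\frac HL\Big)^{1/2}. \]
The term $H/L$, and the $r$ with $P_r>HN^\delta$, give $O(N^{1-\delta/2+\eps})$. By Lemma \ref{squares}, the $r$ with $P_r\sim V\le HN^\delta$ give
\[ \ll N^{1+\eps}(HV/P+HV^2/Y_1)^{1/2}\ll N^{1-\delta/2+\eps}. \]
The theorem follows with $\eta=\delta/3$.
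\end{proof}

\begin{proof}[Proof of Theorem \ref{T7}]
It suffices to show, for every character $\chi_1$ to a modulus $q\le N^\eta$, that
\begin{equation}\label{T7goal}
\sum_{h\le H}c_h\sum_{n\in J}\Lambda(n)\chi_1(n)e(h\gamma n)\ll N^{1-2\eta}.
\end{equation}
Let $u$ be the least integer attaining $P=P(\gamma,HN)$. Then $\gamma=r/u+\xi$ with $(r,u)=1$ and $u(1+|\xi|HN)\asymp P$. Also $P\le N^{22/35}$.

Restrict to $h=gh'$, where $g=(h,u)$ is fixed and $h'\sim H_1\le H/g$. This costs a factor $N^\eps$. Put $u_1=u/g$, $T=1+|\xi|gH_1N$ and $P_1=u_1T$. Then
\begin{equation}\label{P1size}
H_1P/H\ll P_1\ll P.
\end{equation}
The $n$ with $(n,u_1)>1$ contribute $O(HN^\eps)$. For the others,
\[ e\Big(\frac{h'rn}{u_1}\Big)=\frac1{\varphi(u_1)}\sum_{\chi\bmod u_1}\mathfrak g(\bar\chi)\chi(h'rn). \]
The Gauss sum $\mathfrak g(\bar\chi)$ is at most the square root of the conductor in absolute value.

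At most one $\chi$ makes $\chi\chi_1$ principal, and its conductor divides $q$. For that $\chi$ we subtract $\int_Je(\xi hx)\,dx\ll N/T$ from the sum over $n$. By \eqref{P1size} this costs $O(N^{1+\eps}q^{1/2}H/P)$, which is acceptable.

Let $V$ be a fixed smooth function of compact support in $(0,\infty)$, equal to $1$ on $[1,4]$. Write $V(y)e(\xi gH_1Ny)=\int\widetilde V(\tau)y^{i\tau}d\tau$. The second derivative test gives $\widetilde V\ll T^{-1/2}$. Integration by parts shows that the range $|\tau|>TN^\eps$ is negligible. Taking $y=h'n/(H_1N)$, we are left with
\begin{equation}\label{CF}
\ll N^\eps P_1^{-1/2}\sum_{\chi\bmod u_1}\int_{|\tau|\le TN^\eps}|C(\chi,\tau)F(\chi\chi_1,\tau)|\,d\tau,
\end{equation}
where $C(\chi,\tau)=\sum_{h'}c_{gh'}\chi(h')(h')^{i\tau}$. The mean value theorem \cite[Theorem 6.4]{Mo}, applied to $C^2$, gives
\[ \sum_\chi\int|C|^4\,d\tau\ll N^\eps(P_1+H_1^2)H_1^2. \]

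By \eqref{expl} and Lemma \ref{zeros}, we have $F\ll\sum_\sigma N^{\sigma+\eps}F_\sigma$. Here $\sigma$ takes $O(\LL)$ values in $[1/2,7/8]$, and
\[ F_\sigma=\one_{\sigma=1/2}+\sum_{\Re\rho\ge\sigma}\frac1{1+|\tau+\Im\rho|}\ll\LL^2. \]
By \eqref{dens}, $\sum_\chi\int F_\sigma\,d\tau\ll N^\eps(qP)^{\fa(\sigma)}$. The same bound therefore holds for $F_\sigma^{4/3}$. H\"older's inequality and \eqref{P1size} now bound \eqref{CF} by
\begin{equation}\label{final}
qN^\eps\max_\sigma N^\sigma P^{3\fa(\sigma)/4}\Big(\Big(\frac{H^2}P\Big)^{1/4}+\Big(\frac{H^2}P\Big)^{1/2}\Big).
\end{equation}

We claim that, for $1/8\le x\le1/2$ and $3/7\le y\le22/35$,
\[ f(x,y):=-x+\tfrac34y\,\fa(1-x)+\max\big(\tfrac14(\tfrac{18}{35}-y),\ \tfrac12(\tfrac{18}{35}-y)\big)\le0. \]
By convexity in $y$, it suffices to check the two endpoints.

At $y=22/35$ we have $f=-x+\frac{33}{70}\fa-\frac1{35}$. For $x\le2/7$ this is at most $x/10-1/35\le0$. For $x\ge2/7$, the bound $\fa\le3x/(1+x)$ gives a decreasing majorant that vanishes at $x=2/7$.

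At $y=3/7$ we have $f=-x+\frac9{28}\fa+\frac3{70}$. For $x\ge1/5$ this is at most $-x/4+3/70<0$. On $[1/8,1/5]$, the bound $\fa\le3x/(2-3x)$ gives a convex majorant, whose endpoint values are below $-0.007$ and $-0.019$. This proves the claim.

Since $H\le N^{9/35-10\eta}$ and $P\ge N^{3/7-\eta}$, the claim shows that \eqref{final} is $\ll qN^{1-5\eta+\eta/2+\eps}$. This gives \eqref{T7goal}.
\end{proof}

\section{Proof of Theorems \ref{T2}, \ref{T3} and \ref{T4}}

Here $k$ is again the integer of Theorem \ref{T1}. We may suppose that $N$ is large in terms of $k$ and that $\alpha\le N^{1/3}$. For Theorem \ref{T2} this holds because \eqref{dio} and Dirichlet's theorem give $N\ge G^2\alpha$. Recall that $n\in\BB$ if and only if $\gamma n\in(\gamma\beta-\gamma,\gamma\beta]\pmod1$.

\begin{lemma}\label{tuple}
There are an admissible set $\{h_1,\dots,h_k\}\subset[0,C\alpha k\log k]$, with $C$ absolute, and a real $x_0$, such that $\|\gamma n-x_0\|\le\gamma/8$ implies $n+h_i\in\BB$ for all $i$.
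\end{lemma}

\begin{proof}
By averaging, some arc of length $\gamma/2$ contains $\gamma h$ for at least $\frac12Ck\log k$ integers $h\in[0,C\alpha k\log k]$. For each prime $p\le k$ in turn, discard the least populated class modulo $p$. By Mertens' theorem at least $k$ integers survive if $C$ is large, and any $k$ of them form an admissible set. Choose $x_0$ so as to translate the centre of the arc to $\gamma\beta-\gamma/2$.
\end{proof}

By Theorem \ref{T1}, it remains in each case to verify (I) and (II) for some $\Phi$ supported where $\|\gamma n-x_0\|\le\gamma/8$. When $P(\gamma,\cdot)$ is small, we take the indicator of a progression.

\begin{lemma}\label{prog}
Suppose that \eqref{dio} holds with $G=(2+\log\alpha)^{C(k)}$, where $C(k)$ is large. Let $Y\ge N$ and $P=P(\gamma,Y)$. Then there are $u\le P$, an integer $b$ with $(b+h_i,u)=1$ for all $i$, and an interval $J\subset[N,3N/2)$ with
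\[ |J|/u\gg\min(N,\gamma Y)/P, \]
such that $\|\gamma n-x_0\|\le\gamma/8$ for all $n\in J$ with $n\equiv b\pmod u$.
\end{lemma}

\begin{proof}
Let $u$ be the least integer attaining $P$. Write $\gamma=r/u+\xi$, where $(r,u)=1$ and $u|\xi|=\|u\gamma\|$. Call an integer $x$ \emph{good} if $(x+rh_i,u)=1$ for all $i$.

Put $z=(2+\log u)^{C'}$ and $G_0=z^{C'}$, with $C'$ large in terms of $k$. Consider any interval of length $G_0$. By the fundamental lemma of the sieve \cite[\S6.4]{IK}, it contains $\gg_kG_0(\log z)^{-k}$ integers meeting the required conditions at the primes $p\le z$ dividing $u$. Each of the $O(\log u)$ larger prime factors of $u$ removes at most $2kG_0/z$ of these. So the interval contains a good $x$.

We claim that $u\gamma/8+N\|u\gamma\|/4\ge G_0$. Otherwise $u<8\alpha G_0$, whence $u\ll_k\alpha^2$ and $9G_0\le G$. Then $r\le G$ and $\|r\alpha\|\le\alpha\|u\gamma\|<G\alpha/N$. This contradicts \eqref{dio} unless $r=0$. But $r=0$ would give $N\gamma<G$, which is false.

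As $y$ runs over $[N,5N/4]$, the real $x$ with $|x/u+\xi y-x_0|\le\gamma/16$ fill an interval of length $u\gamma/8+N\|u\gamma\|/4$. Hence some good $x$ occurs, for some $y$. Take $rb\equiv x\pmod u$, and let $J$ begin at $y$ and have length $\min(N/8,\gamma/(16|\xi|))$.
\end{proof}

Let $\theta_0=0.5178$, so that $\theta_0<29/56$ and $2/\theta_0<3.863$. Let $\delta_0$ and $\eta_0\le1$ be given by Theorem \ref{T5}. Put $B=4/\eta_0$, and let $A$ be large in terms of $k$.

\begin{lemma}\label{lift}
Let $g(n)=\sum_jc_je(\xi_jn)$ with $\sum|c_j|\ll1$. Let $u\in\mathbb N$ and $Y\in\mathbb C$, and put
\[ E(q,a)=\sum_{n\in J,\ n\equiv a\bmod q}g(n)\Lambda(n)-\frac Y{\varphi(q)}. \]
Suppose that $\LL^A\le Z\le N^{1/3}$, and that $E(d,c)\ll NZ^{-3B}$ whenever $d\le Z^B$ and $(d,cu)=1$. Then
\[ \sum_{q\in\QQ(\theta_0,\delta_0),\ (q,au)=1}(3k)^{\omega(q)}|E(q,a)|\ll N/Z. \]
\end{lemma}

\begin{proof}
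For $(n,q)=1$ we have $\one_{n\equiv a\bmod q}=\sum_{d\mid q}\psi_d(n)/\varphi(q/d)$. Hence
\[ E(q,a)=\sum_{d\mid q}\frac{\Delta_d}{\varphi(q/d)}+O(N^\eps),\qquad\Delta_d=\sum_{c\bmod d}\psi_d(c)E(d,c). \]
The sum in the lemma is therefore $\ll\LL^{3k}\sum_d(3k)^{\omega(d)}|\Delta_d|+N^{0.53}$. Since $\sum_c|\psi_d(c)|\le2^{\omega(d)}$, the terms $d\le Z^B$ contribute $O(\LL^{3k}NZ^{-B})$. For $d>1$ we have $\Delta_d=\sum_{n\in J}g(n)\Lambda(n)\psi_d(n)$. So by Theorem \ref{T5} the terms $d>Z^B$ contribute $O(\LL^{3k+C}NZ^{-2})$.
\end{proof}

We use two weights. The \emph{progression weight} is the indicator of the progression in Lemma \ref{prog}, with $X=|J|/u$. It satisfies (I) trivially once $X\ge N^{0.55}$.

For the \emph{smooth weight}, rescale a fixed bump function to obtain a function $\Upsilon:\mathbb R/\mathbb Z\to[0,1]$ supported where $\|x-x_0\|\le\gamma/8$. Its Fourier coefficients satisfy $\upsilon_0\asymp\gamma$ and $\upsilon_j\ll_l\gamma(1+\gamma|j|)^{-l}$ for every $l$. Take $\Phi(n)=\Upsilon(\gamma n)$ on $[N,3N/2)$, with $u=1$ and $X=\upsilon_0N/2$.

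For $\theta\le\theta_0$ and $\delta\le\delta_0$, the term $j=0$ gives the main terms of (I) and (II) with acceptable errors. For (I) this is trivial. For (II) it follows from Lemma \ref{lift}, with $g=1$ and $Z=\LL^A$, and the Siegel--Walfisz theorem. So only the terms $j\ne0$ need attention. Their contribution to (I) is
\begin{equation}\label{Ierr}
\ll\sum_{j\ne0}|\upsilon_j|\sum_{q\in\QQ(\theta,\delta)}(3k)^{\omega(q)}\min\big(N/q,\|jq\gamma\|^{-1}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\theta=\theta_0$, $\delta=\delta_0$, $c=3.863$ and $C_0=20B$. Put $Z=\alpha\LL^A$ and $P=P(\gamma,N)$.

Suppose first that $P\ge Z^{10B}$, so that $Z\le N^{1/80}$. We use the smooth weight. By Cauchy's inequality and Lemma \ref{height}(i),(ii), the expression \eqref{Ierr} is
\[ \ll N\LL^{5k^2}\big((\alpha/P)^{1/2}+N^{-0.24}\big)\ll N/Z. \]
For (II), apply Lemma \ref{lift} with $g(n)=\Upsilon(\gamma(n-h_m))-\upsilon_0$ and $Y=0$. Detecting the congruence by additive characters, Lemma \ref{height}(i),(iii) gives, for $d\le Z^B$,
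\[ E(d,c)\ll N\LL^4\sum_{j\ne0}|\upsilon_j|(|j|d/P)^{2/5}\ll N(Z^{B+1}/P)^{2/5}\ll NZ^{-3B}. \]
Since $N/Z\asymp X\LL^{-A}$, both conditions hold. This case makes no use of \eqref{dio}.

Now suppose that $P<Z^{10B}$. Let $u$ attain $P$, and let $r$ be the integer nearest to $u\gamma$. As $\gamma>P/N$, we have $1\le r\le P$. Also $\|r\alpha\|\le P\alpha/N$, so \eqref{dio} forces $P\ge G\ge\alpha^{20B}$. It follows that $\alpha<\LL^A$ and $P<\LL^{20AB}$.

If $C_1(t)$ is large, Lemma \ref{prog} applies with $Y=N$. It gives a progression weight for which $u$ and $N/X$ are bounded by powers of $\LL$. In Lemma \ref{lift}, let $g$ be the indicator of $b+h_m\bmod u$, let $Y=Xu/\varphi(u)$, and take $\LL^AN/X$ for $Z$. The hypothesis of that lemma follows from the Siegel--Walfisz theorem, and its conclusion gives (II).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Choose $\theta$ with $2/c<\theta<\theta(\lambda)$. Then choose $0<\kappa_1<\kappa/4$ with $\theta<\theta(\lambda+\kappa_1)$, and put $H=\alpha N^{\kappa_1}$.

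We claim that $P(\gamma,\alpha N)\ge\alpha^2N^{3\kappa_1}$. Otherwise some $u<\alpha^2N^{3\kappa_1}$ has $\|u\gamma\|<\alpha N^{3\kappa_1-1}<\gamma$. The integer $r$ nearest to $u\gamma$ then satisfies $1\le r\le G$ and $\|r\alpha\|<G\alpha/N$, contrary to \eqref{dio}. Hence $P:=P(\gamma,HN)\ge H^2N^{\kappa_1}$.

We use the smooth weight. The terms $|j|>H$ are negligible, and $\upsilon_j\ll\gamma$. Theorem \ref{T6}, with complex conjugation for $j<0$, bounds the contribution of $j\ne0$ to (II) by $O(\gamma N^{1-\eta+\eps})$, for some $\delta\le\delta_0$. By Lemma \ref{height}(ii) with $n=|j|q$, the expression \eqref{Ierr} is
\begin{equation}\label{Ilarge}
\ll\gamma N^\eps(HN/P+HN^\theta).
\end{equation}
Both bounds are smaller than $X$ by a power of $N$, so Theorem \ref{T1} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Choose $\kappa>0$ with $\lambda+\kappa<9/35$, and let $\eta$ be given by Theorem \ref{T7} for $\lambda+\kappa$. Put $H=\alpha N^\kappa$, $P=P(\gamma,HN)$ and $\theta=\delta=\min(\eta/2,\delta_0)$.

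If $P\ge N^{3/7-\eta}$, we use the smooth weight. Then (I) follows from \eqref{Ilarge} and (II) from Theorem \ref{T7}, as in the last proof. If $P<N^{3/7-\eta}$, Lemma \ref{prog} with $Y=HN$ gives a progression weight with $X\gg N^{4/7+\eta}$. Then (II) follows by applying Lemma \ref{pnt} to each modulus $uq$. This proves the first assertion, with $c(\lambda)=3/\theta$.

Finally let $\lambda\le\lambda_0:=(600B^2)^{-1}$. Take $\theta=\theta_0$, $\delta=\delta_0$, $c=3.863$ and $P=P(\gamma,N)$. The case $P\ge(\alpha\LL^A)^{10B}$ was settled in the proof of Theorem \ref{T2}. Otherwise Lemma \ref{prog} with $Y=N$ gives a progression weight with $N/X\ll\alpha P\ll N^{12B\lambda_0}$. Apply Lemma \ref{lift} to this progression with $Z=N^{13B\lambda_0}$. For $d\le Z^B$ we have $X/d\ge N^{6/7}$, so Lemma \ref{pnt} gives
\[ E(d,c)\ll N^{1-1/14}\le NZ^{-3B}. \]
Thus (II) holds, and Theorem \ref{T1} completes the proof.
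\end{proof}

\end{document}
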